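\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm,a4paper]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title[]{First-order convergence of the tamed Milstein scheme for McKean--Vlasov Equations with Common Noise and Non-differentiable Drift}
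\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\noindent
We prove that the tamed Milstein scheme for the particle system of a McKean--Vlasov equation with common noise has strong order $1$ without any differentiability of the drift. Under the usual coercivity and monotonicity conditions, it is enough that the drift is polynomially Lipschitz in the state and Lipschitz in time and in the measure. The scheme is not randomised, the diffusion coefficients may degenerate and grow super-linearly, and the time grid is arbitrary. The error bound has no logarithmic factor and is uniform in the number of particles. It rests on a dimension-free $L^p$ estimate for integrals of bounded deterministic functions against a Lipschitz function of the solution, which we derive by comparing time changes and shifts of the Wiener path. In particular, the classical Milstein scheme for ordinary SDEs has order $1$ for every Lipschitz drift.
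\end{abstract}
\maketitle

\section{Introduction}
Fix $T>0$ and consider the $\R^d$-valued McKean--Vlasov equation with common noise
\begin{equation}\label{eq:MV}
X_t=X_0+\int_0^t b_s\big(X_s,\mathcal L^1(X_s)\big)ds+\int_0^t\sigma_s\big(X_s,\mathcal L^1(X_s)\big)dW_s+\int_0^t\sigma^0_s\big(X_s,\mathcal L^1(X_s)\big)dW^0_s
\end{equation}
on $[0,T]$. Here $W$ and $W^0$ are independent Wiener processes of dimensions $m$ and $m^0$, and $\mathcal L^1(X_s)$ is the conditional law of $X_s$ given $W^0$, see \cite{CD}. To simulate \eqref{eq:MV}, one replaces the conditional law by the empirical measure $\mu^{\bX_s}=\frac1N\sum_{l=1}^N\delta_{X^l_s}$ of the interacting particles
\begin{equation}\label{eq:IPS}
X^j_t=X^j_0+\int_0^t b_s\big(X^j_s,\mu^{\bX_s}\big)ds+\int_0^t\sigma_s\big(X^j_s,\mu^{\bX_s}\big)dW^j_s+\int_0^t\sigma^0_s\big(X^j_s,\mu^{\bX_s}\big)dW^0_s,
\end{equation}
$j\in\{1,\ldots,N\}$, and then discretises \eqref{eq:IPS} in time. The error of the second step has to be controlled uniformly in $N$.

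Kumar, Neelima, Reisinger and Stockinger \cite{KNRS} introduced a tamed Milstein scheme for \eqref{eq:IPS} with super-linearly growing coefficients and proved that it has strong order $1$ \cite[Theorem 4.1]{KNRS}. They assume that $b$, $\sigma$ and $\sigma^0$ have polynomially Lipschitz derivatives in the state and in the measure. The derivatives of $\sigma$ and $\sigma^0$ are part of the scheme. Those of $b$ occur only in the proof, and they exclude drifts as simple as $\int|x-y|\mu(dy)$. We show that they are not needed. Our results are as follows.
\begin{itemize}
\item The scheme of \cite{KNRS} has strong order $1$ in $L^p$, uniformly in $N$ and for the same exponents $p\ge2$ as in \cite{KNRS}, with no hypothesis on $\partial_xb$ or $\partial_\mu b$. This holds on every deterministic grid (Theorem \ref{thm:main}).
\item If $f$ is a polynomially Lipschitz function of time, one particle and the empirical measure, then $\int\psi(s)\,df_s(\bX_s)$ is bounded in $L^p$ by $K\sup|\psi|$ for deterministic $\psi$, although $f_s(\bX_s)$ need not be a semimartingale (Theorem \ref{thm:int}). Consequently, Riemann sums of $f_s(\bX_s)$ converge with order $1$ (Corollary \ref{cor:quad}).
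\item For ordinary SDEs with Lipschitz drift and possibly degenerate noise, the classical Milstein scheme has order $1$, and so has the Euler scheme if the noise is additive (Remark \ref{rem:classical}). We are not aware of an earlier proof even in this case.
\end{itemize}

Earlier first-order results follow one of three routes. The first is to differentiate the drift. For particle systems this is done in \cite{BRRS,KN,KNRS} and, for a whole class of Milstein-type schemes, by Zhu, Zhao and Gan \cite{ZZG}.

The second is to change the scheme. Kruse and Wu \cite{KW} evaluate the drift at an additional, randomly placed stage and obtain order $1$ for Lipschitz drifts. Biswas, Kumar, Neelima, dos Reis and Reisinger \cite{BKNRR} extend this to \eqref{eq:IPS} with globally Lipschitz coefficients. Wang \cite{Wang} treats ordinary SDEs with a non-differentiable super-linear drift and a globally Lipschitz diffusion coefficient, in $L^2$. These are the works closest to ours. Theorem \ref{thm:main} shows that a lack of differentiability in the state or in the measure does not call for randomisation, and it also admits super-linear diffusion coefficients. Randomised schemes keep the advantage of allowing drifts which are only $1/2$-H\"older in time; Example 3 shows that the scheme studied here cannot do so.

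The third route uses non-degenerate noise. For a bounded $\alpha$-H\"older drift, $\alpha\in(0,1]$, the order $(1+\alpha)/2-\varepsilon$ was obtained by Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} for the Euler scheme with additive noise, and by Gerencs\'er, Lampl and Ling \cite{GLL} for the Milstein scheme with a uniformly elliptic $C^3$ diffusion coefficient. Their constants depend on the dimension and on the ellipticity. For the Langevin algorithm with a strongly log-concave target, Pedrotti and Whalley \cite{PW} bound the asymptotic Wasserstein bias to first order assuming only a Lipschitz gradient.

As in \cite{KW,NS}, we reduce the error analysis to a quadrature problem. Riemann sums of non-smooth functions of a process are studied in \cite{Alt,AC} under hypotheses on its law, such as density bounds or stationarity. For a function of a Wiener process, the bound in Theorem \ref{thm:int} can be read off from the forward-backward decompositions of \cite{LZ,FPS}. These use the time-reversed process, over which we have no control here. We argue on Wiener space instead. A time change bounds the conditional expectation of an increment of $f_s(\bX_s)$; this device is known from the regularity theory of value functions \cite{BCQ}. The bound is critical, in that all dyadic time scales contribute equally, and on its own it loses a logarithm. The main step, Lemma \ref{lem:second}, gains a power for second differences through an integration by parts over a longer window in the past. A spectral argument then passes from second differences to general integrands.

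Section 2 contains the quadrature estimate, Section 3 the analysis of the scheme and Section 4 three examples. Assumptions are stated in the section where they are first used. We begin with the setting and three general lemmas.

\subsection*{Probabilistic framework}\hfill\\
In \eqref{eq:IPS}, the $W^j$ are copies of $W$ and the $X^j_0$ are copies of $X_0$. All of them are independent of each other and of $W^0$. We collect the noises in the Wiener process $\bW=(W^0,W^1,\ldots,W^N)$ of dimension $M=m^0+Nm$ and write $\bX=(X^1,\ldots,X^N)$. The augmented filtration generated by $\bX_0$ and $\bW$ is $(\cF_t)_{t\ge0}$. We write $E_t$ for the conditional expectation given $\cF_t$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\subsection*{Notations}\hfill\\
We use $|\cdot|$ for Euclidean and Hilbert--Schmidt norms and $A^{(k)}$ for the $k$-th column of a matrix or the $k$-th entry of a vector. The quadratic Wasserstein distance on $\mathcal P_2(\R^d)$ is $\cW$. For an array $\bv=(v^1,\ldots,v^N)$ of vectors or tensors and $a\ge2$, let
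\[
|\bv|_\av^2=\frac1N\sum_{l=1}^N|v^l|^2,\qquad |\bv|_j^2=\sum_{l=1}^N\pi^j_l|v^l|^2,\qquad \wt{\bv}_{j,a}=\Big(1+\sum_{l=1}^N\pi^j_l|v^l|^a\Big)^{1/a},\qquad\wt{\bv}_j=\wt{\bv}_{j,2},
\]
where $\pi^j_l=1_{\{l=j\}}+1/N$. Thus $|\bv|_j^2=|v^j|^2+|\bv|_\av^2$, and $|\cdot|_j$ is a Euclidean norm. We have $\cW(\mu^\bx,\mu^\by)\le|\bx-\by|_\av$ and, by H\"older's inequality,
\begin{equation}\label{eq:weights}
\sum_l\pi^j_l|\bv|_l^2\le3|\bv|_j^2,\qquad \sum_l\pi^j_l\wt{\bv}_{l,a}^q\le K\wt{\bv}_{j,a}^q\quad(0\le q\le a),\qquad \wt{\bv}_{j,a}\le K\wt{\bv}_{j,a'}\quad(a\le a').
\end{equation}
For a function $g$ on $(\R^d)^N$, $\nabla g(\bx)\bv$ is its derivative in the direction $\bv$, taken column by column if $\bv$ is a matrix. Integrals of a function $\psi$ of bounded variation against a continuous path are Riemann--Stieltjes integrals, and $\psi$ is always taken right-continuous. The letter $K$ denotes constants which may depend on $T,d,m,m^0$, $|b_0(0,\delta_0)|$, the constants in the assumptions and the integrability exponents. They never depend on $N$, on a particle index or on the time grid.

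\subsection*{Auxiliary Lemmas}\hfill\\
The first lemma is the usual energy estimate.
\begin{lem}\label{lem:energy}
Let $0\le r<t\le6T$ and $c>1$. Let $e$ be an It\^o process in a Euclidean space with $e_r=0$ and
\[
de_u=(\alpha_u+\hat\alpha_u)du+(\beta_u+\hat\beta_u)d\bW_u,\qquad 2e_u\cdot\alpha_u+c|\beta_u|^2\le K|e_u|^2 .
\]
Then, with a constant which does not depend on the dimensions,
\[
E|e_t|^2+E\int_r^t|\beta_u|^2du\le KE\int_r^t\big\{(t-r)|\hat\alpha_u|^2+|\hat\beta_u|^2\big\}du.
\]
\end{lem}
\begin{proof}
By Young's inequality, the drift of $|e|^2$ is at most
\[
\big(K+(t-r)^{-1}\big)|e_u|^2-\tfrac{c-1}2|\beta_u|^2+(t-r)|\hat\alpha_u|^2+K|\hat\beta_u|^2 .
\]
Localise, and apply the lemmas of Gronwall and Fatou.
\end{proof}

The second is an inequality of Garsia type \cite{Garsia}. We include its short proof.
\begin{lem}\label{lem:garsia}
Let $Z$ be a continuous adapted process with $Z_0=0$, let $p>1$ and let $0\le\Gamma\in L^p(\Omega)$. If $E_t|Z_T-Z_t|\le E_t\Gamma$ for all $t\in[0,T]$, then $Z^*=\sup_{t\le T}|Z_t|$ satisfies $\|Z^*\|_p\le K\|\Gamma\|_p$.
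\end{lem}
\begin{proof}
Approximation from above and Fatou's lemma give $E[|Z_T-Z_S|1_A]\le E[\Gamma1_A]$ for all stopping times $S\le T$ and $A\in\cF_S$. Let $S_R=\inf\{t:|Z_t|\ge R\}\wedge T$ and $A=\{Z^*\ge R\}\in\cF_{S_R}$. Then
\[
R\,P(Z^*\ge2R)\le E\big[|Z_{S_{2R}}-Z_{S_R}|1_A\big]\le2E\big[\Gamma1_{\{Z^*\ge R\}}\big].
\]
Multiplying by $R^{p-2}$ and integrating over $(0,n)$, we get $E(Z^*\wedge n)^p\le KE[\Gamma(Z^*\wedge n)^{p-1}]$. Use H\"older's inequality and let $n\to\infty$.
\end{proof}

The third lemma says that, for an almost stationary curve in a Hilbert space, bounds on separate dyadic frequency blocks can be added without loss.
\begin{lem}\label{lem:spectral}
Let $H$ be a complex Hilbert space, let $F:\R\to H$ be continuous with compact support, and let $A>0$. Suppose that
\begin{enumerate}
\item[(a)] $\big\|\int c(t)(F_{t+2\eta}-2F_{t+\eta}+F_t)dt\big\|\le A\eta\|c\|_{L^2(\R)}$ for all $\eta>0$ and $c\in L^2(\R)$;
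\item[(b)] for every small $\lambda>0$ there is a unitary operator $\cU$ on $H$ with $\int\|F_{t+\lambda}-\cU F_t\|^2dt\le A^2\lambda^2$.
\end{enumerate}
Then $\|\int F_t\,d\psi(t)\|\le KA\|\psi\|_{L^2(\R)}$ for every compactly supported $\psi$ of bounded variation, where $K$ is an absolute constant.
\end{lem}
\begin{proof}
After convolution with Fej\'er kernels, it is enough to bound $\int F_t\psi'(t)dt$ for $\psi(t)=\int g(\xi)e^{-\ii\xi t}d\xi$ with $g$ bounded and compactly supported. With $\hat F(\xi)=\int e^{-\ii\xi t}F_tdt$, we thus have to show that
\[
\Big\|\sum_{k\in\mathbb Z}v_k\Big\|\le KA\|g\|_{L^2},\qquad v_k=\int_{I_k}g(\xi)\,\xi\hat F(\xi)d\xi,\qquad I_k=\{2^k\le|\xi|<2^{k+1}\}.
\]
For $\eta=2^{-k}$, the function $|e^{\ii\xi\eta}-1|$ is at least $2\sin(1/2)$ on $I_k$. Taking $c(t)=\int_{I_k}g(\xi)\xi(e^{\ii\xi\eta}-1)^{-2}e^{-\ii\xi t}d\xi$ in (a) therefore gives $\|v_k\|\le KA\|g1_{I_k}\|_{L^2}$.

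Choose $\lambda$ in (b) such that $\lambda|\xi|\le1$ on the support of $g$. Write $\cU=e^{\ii\lambda\mathcal A}$, where $\mathcal A$ is self-adjoint with spectrum in $[-\pi/\lambda,\pi/\lambda]$. Let $\Pi_k$ be the spectral projection of $\mathcal A$ for $J_k=I_{k-1}\cup I_k\cup I_{k+1}$. No point belongs to more than three of the $J_k$, so
\[
\Big\|\sum_k\Pi_kv_k\Big\|^2\le3\sum_k\|v_k\|^2\le KA^2\|g\|_{L^2}^2 .
\]
If $\xi\in I_k$ lies in the support of $g$ and $\omega\in[-\pi/\lambda,\pi/\lambda]\setminus J_k$, then $\lambda|\xi|/2\le\lambda|\xi-\omega|\le\pi+1$. Hence $\lambda|\xi|\le K|e^{\ii\lambda\xi}-e^{\ii\lambda\omega}|$, and the spectral theorem gives
\[
\sum_k\|(1-\Pi_k)v_k\|\le\frac K\lambda\int|g(\xi)|\,\big\|(e^{\ii\lambda\xi}-\cU)\hat F(\xi)\big\|d\xi\le KA\|g\|_{L^2}.
\]
The last step uses the Cauchy--Schwarz inequality, Plancherel's theorem and (b).
\end{proof}

\section{Moment Bound and Quadrature Estimate}
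This section concerns the exact particle system, and no coefficient is assumed to be differentiable. Fix $L>0$, $\rho\ge0$, $p_0>2\rho+4$ and $p_1>2$. The inequalities below are required for all $s,t\in[0,T]$, $x,\bar x\in\R^d$ and $\mu,\bar\mu\in\mathcal P_2(\R^d)$.

\begin{assumption}\label{as:x0}
The initial value $X_0$ belongs to $L^{p_0}(\Omega)$.
\end{assumption}
\begin{assumption}\label{as:coer}
The coefficients are coercive:
\[
2x\cdot b_t(x,\mu)+(p_0-1)\big\{|\sigma_t(x,\mu)|^2+|\sigma^0_t(x,\mu)|^2\big\}\le L\big\{(1+|x|)^2+\cW^2(\mu,\delta_0)\big\}.
\]
\end{assumption}
\begin{assumption}\label{as:mono}
The coefficients are monotone:
\begin{align*}
2(x-\bar x)\cdot\big(b_t(x,\mu)-b_t(\bar x,\bar\mu)\big)&+(p_1-1)\big\{|\sigma_t(x,\mu)-\sigma_t(\bar x,\bar\mu)|^2+|\sigma^0_t(x,\mu)-\sigma^0_t(\bar x,\bar\mu)|^2\big\}\\
&\le L\big\{|x-\bar x|^2+\cW^2(\mu,\bar\mu)\big\}.
\end{align*}
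\end{assumption}
\begin{assumption}\label{as:lip}
The drift is polynomially Lipschitz:
\[
|b_t(x,\mu)-b_t(\bar x,\bar\mu)|\le L\big\{(1+|x|+|\bar x|)^{\rho/2}|x-\bar x|+\cW(\mu,\bar\mu)\big\}.
\]
\end{assumption}
\begin{assumption}\label{as:time}
The coefficients are Lipschitz in time:
\begin{align*}
|b_t(x,\mu)-b_s(x,\mu)|&\le L\big(1+|x|+\cW(\mu,\delta_0)\big)^{\rho/2+1}|t-s|,\\
|\sigma_t(x,\mu)-\sigma_s(x,\mu)|+|\sigma^0_t(x,\mu)-\sigma^0_s(x,\mu)|&\le L\big(1+|x|+\cW(\mu,\delta_0)\big)^{\rho/4+1}|t-s|.
\end{align*}
\end{assumption}
The first four are Assumptions 2.1, 2.2, 3.1 and 3.2 of \cite{KNRS}, and the fifth is weaker than Assumption 4.1 there. From now on $\gamma=\rho/4$. We extend the coefficients to $t\in\R$ by evaluating them at $(t\vee0)\wedge T$ and write \eqref{eq:IPS} as
\begin{equation}\label{eq:sys}
d\bX_t=B_t(\bX_t)dt+\Sigma_t(\bX_t)d\bW_t .
\end{equation}
Here $B^j_t(\bx)=b_t(x^j,\mu^\bx)$. The $d\times M$ matrix $\Sigma^j_t(\bx)$ contains $\sigma^0_t(x^j,\mu^\bx)$ and $\sigma_t(x^j,\mu^\bx)$ in the columns belonging to $W^0$ and $W^j$, and zeros elsewhere. Assumptions \ref{as:mono}--\ref{as:time} give
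\begin{equation}\label{eq:sharp}
\begin{aligned}
|B^j_t(\bx)|&\le K\big\{(1+|x^j|)^{2\gamma+1}+|\bx|_\av\big\},\\
|\Sigma^j_t(\bx)-\Sigma^j_t(\by)|&\le K\big\{(1+|x^j|+|y^j|)^{\gamma}|x^j-y^j|+|\bx-\by|_\av\big\}.
\end{aligned}
\end{equation}
For $q\ge0$ we write $f\in\cC_j(q)$ if, for all $s,t\in\R$ and $\bx,\by\in(\R^d)^N$,
\begin{gather*}
|f_t(\bx)-f_t(\by)|\le K(\wt\bx_j+\wt\by_j)^q|\bx-\by|_j,\\
|f_t(\bx)|\le K\wt\bx_j^{q+1},\qquad|f_t(\bx)-f_s(\bx)|\le K\wt\bx_j^{q+1}|t-s| .
\end{gather*}
Estimates involving such an $f$ will depend on it only through these constants. The system \eqref{eq:sys} has the following properties, for every $j$.
\begin{enumerate}
\item[(P1)] $2x^j\cdot B^j_t(\bx)+(p_0-1)|\Sigma^j_t(\bx)|^2\le K\wt\bx_j^2$.
\item[(P2)] $2(x^j-y^j)\cdot(B^j_t(\bx)-B^j_t(\by))+(p_1-1)|\Sigma^j_t(\bx)-\Sigma^j_t(\by)|^2\le K|\bx-\by|_j^2$.
\item[(P3)] $B^j\in\cC_j(2\gamma)$ and $\Sigma^j\in\cC_j(\gamma)$.
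\item[(P4)] All but $m+m^0$ columns of $\Sigma^j$ vanish identically.
\end{enumerate}

\begin{lem}[\textbf{Moment Bound}]\label{lem:mom}
Under (P1) and (P3), equation \eqref{eq:sys} has a unique global strong solution for every initial value. For $2\le a\le p_0$ and $R>0$,
\[
\sup_{t\le6T}E\wt{\bX_t}_{j,a}^a+R^aP\Big(\sup_{t\le6T}\wt{\bX_t}_{j,a}\ge R\Big)\le KE\wt{\bX_0}_{j,a}^a .
\]
In particular, Assumption \ref{as:x0} implies $\|\sup_{t\le T}\wt{\bX_t}_{j,p_0}\|_p\le K$ for $p<p_0$.
\end{lem}
\begin{proof}
The coefficients are locally Lipschitz. The function $V(\bx)=\sum_l\pi^j_l(1+|x^l|^2)^{a/2}$ is comparable to $\wt\bx_{j,a}^a$. By It\^o's formula, (P1) and \eqref{eq:weights}, the drift of $V(\bX_t)$ is at most $K\sum_l\pi^j_l\wt{\bX_t}_l^a\le KV(\bX_t)$. So $e^{-Kt}V(\bX_t)$ is a non-negative local supermartingale, which excludes explosion and gives both bounds.
\end{proof}

Lemmas \ref{lem:time}--\ref{lem:window} are proved in the following \emph{reduced setting}. The coefficients $B,\Sigma$ are any smooth functions satisfying (P1)--(P4). The initial value $\bX_0=\bx$ is deterministic, and $\Omega$ is the canonical space of $(\bW_t)_{t\ge0}$. An index $i$ and a number $\ell\in(0,T]$ are fixed. Finally, $f$ is a smooth real function which vanishes for $t\notin[\ell,4\ell]$ and satisfies
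\begin{equation}\label{eq:f}
|f_t(\by)-f_t(\by')|\le K|\by-\by'|_i,\qquad |f_t(\by)|+\ell|\partial_tf_t(\by)|\le K\big(|\by-\bx|_i+\ell\wt\by_i\big).
\end{equation}
We put
\[
F_t=f_t(\bX_t),\qquad w_j=\wt\bx_{j,8\gamma+4},\qquad\Theta=w_i^{3\gamma+1},
\]
with $F_t=0$ for $t<0$. In this setting $\|\cdot\|$ is the norm of $L^2(\Omega)$, where arrays indexed by the particles are measured with $|\cdot|_i$ and vectors in $\R^M$ with $|\cdot|$. Constants do not depend on $\bx$ or $\ell$.

For $s,t,u,v\in[0,6T]$ we have
\begin{align}
\|B_s(\bX_t)\|+\|\Sigma_s(\bX_t)\|+\|\partial_sB_s(\bX_t)\|+\|\partial_s\Sigma_s(\bX_t)\|&\le K\Theta,\label{eq:E1}\\
\|\bX_t-\bX_s\|+\|\Sigma_t(\bX_t)-\Sigma_s(\bX_s)\|&\le K\Theta|t-s|^{1/2},\label{eq:E2}\\
\|\nabla B_t(\bX_t)\Sigma_s(\bX_s)\|+\|\nabla\Sigma_t(\bX_t)\Sigma_s(\bX_s)\|&\le K\Theta,\label{eq:E3}\\
\|\Sigma_t(\bX_t)(\bW_u-\bW_v)\|&\le K\Theta|u-v|^{1/2}.\label{eq:E4}
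\end{align}
Indeed, Lemma \ref{lem:mom} gives $\|\wt{\bX_t}_j^q\|_4\le Kw_j^q$ for $q\le2\gamma+1$. By (P3), \eqref{eq:weights} and the inequalities of Minkowski and Burkholder--Davis--Gundy, it follows that
\[
\big\||\bX_t-\bX_s|_j\big\|_4\le Kw_j^{2\gamma+1}|t-s|^{1/2},\qquad\big\||\Sigma_s(\bX_s)|_j\big\|_4\le Kw_j^{\gamma+1}.
\]
Now (P3), (P4) and the Cauchy--Schwarz inequality show that the $j$-th component of each array in \eqref{eq:E1}--\eqref{eq:E4} obeys the stated bound with $w_j^{3\gamma+1}$ in place of $\Theta$. It remains to sum the squares with the weights $\pi^i_j$, using \eqref{eq:weights}. From \eqref{eq:f} and \eqref{eq:E2} we also obtain
\begin{equation}\label{eq:E5}
\|f_s(\bX_t)\|+\ell\|\partial_sf_s(\bX_t)\|\le K\Theta\ell^{1/2},\qquad\|F_t-F_s\|\le K\Theta|t-s|^{1/2},\qquad s,t\in[0,6\ell].
\end{equation}

Coefficients written without arguments are evaluated at $(u,\bX_u)$. We say that $V$ \emph{solves the linearised equation with forcing} $(\hat\alpha,\hat\beta)$ if
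\[
dV_u=(\nabla B\,V_u+\hat\alpha_u)du+(\nabla\Sigma\,V_u+\hat\beta_u)d\bW_u .
\]
Summing (P2) with the weights $\pi^i_j$ shows that $(B,\Sigma)$ is monotone for the norm $|\cdot|_i$. Hence Lemma \ref{lem:energy} applies in this norm, with $c=p_1-1$, to differences of solutions. Letting $\by\to\bx$ in (P2), we see that it also applies to the linearised equation.

We use one classical fact. If the coefficients of an SDE depend smoothly on the state and on a parameter $\lambda$, then the difference quotients of the solution in $\lambda$ converge in probability to the solution of the formally differentiated equation. See \cite[Chapter 2, Section 8]{Krylov} for coefficients with bounded derivatives; the case of non-exploding solutions follows by stopping on leaving a ball. Quotients which are also bounded in $L^2$ then converge weakly in $L^2$.

Both perturbations of the Wiener path considered below are built from the functions
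\[
\chi_{r,\tau}(u)=\min\{1,(u-r)^+/\tau\},\qquad r\ge0,\ \tau>0 .
\]

\begin{lem}[\textbf{Time Change}]\label{lem:time}
Let $r\ge0$ and $\tau,\lambda>0$. There is a unitary operator $\cU$ on $L^2(\Omega)$ such that, for all $t\in[r+\tau,6\ell-\lambda]$,
\begin{equation}\label{eq:first}
\|E_r(F_{t+\lambda}-F_t)\|\le\|F_{t+\lambda}-\cU F_t\|\le K\Theta\lambda\tau^{-1/2}.
\end{equation}
Moreover, let $\chi=\chi_{r,\tau}$ and let $U$, with $U_r=0$, solve the linearised equation with forcing
\[
\big(\chi'B+\chi\partial_uB,\ \tfrac12\chi'\Sigma+\chi\partial_u\Sigma\big).
\]
Then $\lambda^{-1}E_r(F_{t+\lambda}-F_t)\to E_r[\partial_tf_t(\bX_t)+\nabla f_t(\bX_t)U_t]$ weakly in $L^2$ as $\lambda\downarrow0$, for $t\in[r+\tau,6\ell)$.
\end{lem}
\begin{proof}
Let $\phi(u)=u+\lambda\chi(u)$ and $\tilde\bW_u=\int_0^u\phi'(v)^{-1/2}d\bW_{\phi(v)}$. As $\phi'$ is piecewise constant, $\bW\mapsto\tilde\bW$ is a bijection of path space. It preserves the Wiener measure and does not alter the path on $[0,r]$. Thus $\cU Z=Z(\tilde\bW)$ is unitary and fixes all $\cF_r$-measurable variables, so that $E_r\cU=E_r$. This gives the first inequality.

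Let $\bX^\lambda$ solve
\[
d\bX^\lambda_u=\phi'(u)B_{\phi(u)}(\bX^\lambda_u)du+\phi'(u)^{1/2}\Sigma_{\phi(u)}(\bX^\lambda_u)d\bW_u,\qquad\bX^\lambda_0=\bx .
\]
The process $\bX_{\phi(\cdot)}$ solves the same equation driven by $\tilde\bW$. By pathwise uniqueness, $\bX_{\phi(u)}=\bX^\lambda_u(\tilde\bW)$. In particular, $\bX^\lambda_u$ has the law of $\bX_{\phi(u)}$, and $F_{t+\lambda}=\cU f_{t+\lambda}(\bX^\lambda_t)$.

Apply Lemma \ref{lem:energy} on $[r,t]$ to $\bX^\lambda-\bX$, with
\[
\hat\alpha_u=\phi'(u)B_{\phi(u)}(\bX_u^\lambda)-B_u(\bX_u^\lambda),\qquad\hat\beta_u=\phi'(u)^{1/2}\Sigma_{\phi(u)}(\bX_u^\lambda)-\Sigma_u(\bX_u^\lambda).
\]
By \eqref{eq:E1}, $\|\hat\alpha_u\|+\|\hat\beta_u\|\le K\Theta\lambda(1+\chi'(u))$. Hence $\|\bX^\lambda_t-\bX_t\|\le K\Theta\lambda\tau^{-1/2}$. Since $\tau\le6\ell$, \eqref{eq:f} and \eqref{eq:E5} yield $\|f_{t+\lambda}(\bX^\lambda_t)-F_t\|\le K\Theta\lambda\tau^{-1/2}$, which is the second inequality. The last claim holds because $E_rF_{t+\lambda}=E_rf_{t+\lambda}(\bX^\lambda_t)$ and $U$ is the derivative of $\bX^\lambda$ at $\lambda=0$.
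\end{proof}

Next we shift the path. Given $\chi=\chi_{r,\tau}$ and the $k$-th unit vector $\mathsf e_k$ of $\R^M$, put $Z^{[\lambda]}=Z(\bW+\lambda\chi\mathsf e_k)$. The Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
EZ^{[\lambda]}=E\big[Z\exp\big(\lambda z^{(k)}-\lambda^2/(2\tau)\big)\big],\qquad z=(\bW_{r+\tau}-\bW_r)/\tau .
\end{equation}
Let $D_k\bX$ solve the linearised equation with forcing $(\chi'\Sigma^{(k)},0)$ and $D_k\bX_r=0$. Let $D\bX$ be the matrix with these columns, and let $DF_t=\nabla f_t(\bX_t)D\bX_t\in\R^M$.

\begin{lem}[\textbf{Shift}]\label{lem:shift}
Let $r+\tau\le t\le\min\{r+6\tau,6\ell\}$. The quotients $\lambda^{-1}(F^{[\lambda]}_t-F_t)$ are bounded in $L^2$ and converge weakly to $D_kF_t$ as $\lambda\to0$. Furthermore,
\begin{equation}\label{eq:shift}
\|D\bX_t-\Sigma_t(\bX_t)\|^2+\int_r^t\|\nabla\Sigma\,D\bX_u\|^2du\le K\Theta^2\tau .
\end{equation}
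\end{lem}
\begin{proof}
The process $\bX^{[\lambda]}$ solves \eqref{eq:sys} with the additional drift $\lambda\chi'(u)\Sigma_u^{(k)}(\bX_u^{[\lambda]})$. By \eqref{eq:CM} and H\"older's inequality, its moments of order less than $p_0$ are bounded for $|\lambda|\le1$. Lemma \ref{lem:energy} then shows that $\lambda^{-1}(\bX_t^{[\lambda]}-\bX_t)$ is bounded in $L^2$, and the first claim follows.

Put $S=\Sigma_r(\bX_r)$. The $k$-th column of $R=D\bX-\chi S$ vanishes at time $r$ and solves the linearised equation with forcing
\[
\big(\chi\nabla B\,S^{(k)}+\chi'(\Sigma-S)^{(k)},\ \chi\nabla\Sigma\,S^{(k)}\big).
\]
Apply Lemma \ref{lem:energy}, sum over $k$, and use \eqref{eq:E2} and \eqref{eq:E3}. This gives $\|R_t\|^2+\int_r^t\|\nabla\Sigma\,R_u\|^2du\le K\Theta^2\tau$. Since $\chi(t)=1$, the same two estimates turn this into \eqref{eq:shift}.
\end{proof}

For the second difference in the next lemma, \eqref{eq:first} gives the bound $K\Theta^2\eta^2/\delta$. The additional factor in braces is what makes the dyadic scales summable.

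\begin{lem}[\textbf{Second Differences}]\label{lem:second}
For $0<\eta\le\delta\le\ell/4$ and $s\in[\ell/2,4\ell]$,
\[
\big\|E_{s-\delta}(F_{s+2\eta}-2F_{s+\eta}+F_s)\big\|^2\le K\Theta^2\frac{\eta^2}\delta\Big\{\frac\eta\delta+\Big(\frac\delta\ell\Big)^{1/4}\Big\}.
\]
\end{lem}
\begin{proof}
Put $r=s-\delta$, $\tau=\delta/2$ and $\bar\tau=\sqrt{\delta\ell}/2$, so that $\delta\le\bar\tau\le\ell/4\le r$. We use a short window after $r$ and a long window before $r$:
\[
\chi=\chi_{r,\tau},\quad z=\frac{\bW_{r+\tau}-\bW_r}\tau,\qquad\qquad\bar\chi=\chi_{r-\bar\tau,\bar\tau},\quad\bar z=\frac{\bW_r-\bW_{r-\bar\tau}}{\bar\tau}.
\]
Let $D$ and $\bar D$ be the corresponding derivatives. Throughout the proof $t\in[s,s+2\eta]$. Then $2\tau\le t-r\le6\tau$ and $t<5\ell$, so Lemma \ref{lem:shift} applies to both windows. Define
\[
\zeta=E_r(F_{s+2\eta}-2F_{s+\eta}+F_s),\qquad\bar D\zeta=E_r(\bar DF_{s+2\eta}-2\bar DF_{s+\eta}+\bar DF_s),\qquad\Xi_t=E_r[F_tz].
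\]

\emph{Step 1: four bounds.} We claim that
\begin{equation}\label{eq:four}
\|\zeta\|\le\frac{K\Theta\eta}{\sqrt\tau},\qquad\|\Xi_{t+\eta}-\Xi_t\|\le\frac{K\Theta\eta}\tau,\qquad\|\Xi_t\cdot\bar z\|\le\frac{K\Theta}{\sqrt{\bar\tau}},\qquad\|\bar D\zeta\|\le K\Theta\Big(\frac\eta\tau+\sqrt{\bar\tau}\Big).
\end{equation}
The first follows from \eqref{eq:first}. The entries of $\sqrt\tau z$ are $\cF_{r+\tau}$-measurable and orthonormal conditionally on $\cF_r$. So Bessel's inequality gives
\[
\|\Xi_{t+\eta}-\Xi_t\|\le\tau^{-1/2}\|E_{r+\tau}(F_{t+\eta}-F_t)\|,
\]
and the second bound follows from \eqref{eq:first} with $r+\tau$ in place of $r$.

The shift along $\chi$ does not change $\cF_r$-measurable variables. Differentiating \eqref{eq:CM} for $Z=1_AF_t$ with $A\in\cF_r$, we therefore find $\Xi_t=E_rDF_t$. As $\bar z$ is $\cF_r$-measurable, $\|\Xi_t\cdot\bar z\|\le K\|D\bX_t\bar z\|$, and $D\bX\bar z$ solves the linearised equation on $[r,t]$ with forcing $(\chi'\Sigma\bar z,0)$. Lemma \ref{lem:energy} and \eqref{eq:E4} give the third bound.

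Finally, \eqref{eq:shift} for the two windows gives $\|\bar D\bX_t-D\bX_t\|\le K\Theta\sqrt{\bar\tau}$. Hence $\|E_r\bar DF_t-\Xi_t\|\le K\Theta\sqrt{\bar\tau}$, and the fourth bound follows from the second.

\emph{Step 2: comparison of the time change with a shift.} Let $U$ be the process of Lemma \ref{lem:time} for the window $\chi$. We claim that
\begin{equation}\label{eq:compare}
\big\|U_t-\tfrac12\bar D\bX_tz\big\|\le K\Theta\sqrt{\bar\tau/\tau}.
\end{equation}
Let $z_u=\int_r^u\chi'd\bW$, so that $z_t=z$. Note that $\bar\chi'=0$ after time $r$. By It\^o's product rule, $U_u-\frac12\bar D\bX_uz_u$ solves the linearised equation on $[r,t]$, starting from $0$, with forcing
\[
\hat\alpha=\chi'B+\chi\partial_uB-\tfrac12\chi'\sum_{k=1}^M(\nabla\Sigma\,\bar D_k\bX)^{(k)},\qquad\hat\beta=\tfrac12\chi'(\Sigma-\bar D\bX)+\chi\partial_u\Sigma .
\]
By (P4), the $j$-th component of the sum over $k$ has at most $m+m^0$ non-zero terms. Its square is therefore at most $(m+m^0)|\nabla\Sigma^j\bar D\bX|^2$. Now \eqref{eq:E1} and \eqref{eq:shift} yield
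\[
(t-r)\int_r^t\|\hat\alpha_u\|^2du\le K\Theta^2(1+\bar\tau/\tau),\qquad\int_r^t\|\hat\beta_u\|^2du\le K\Theta^2(\bar\tau/\tau+\tau),
\]
and Lemma \ref{lem:energy} proves \eqref{eq:compare}.

\emph{Step 3: integration by parts.} We differentiate \eqref{eq:CM} for the window $\bar\chi$ and $Z=\zeta F_tz^{(k)}$. This shift leaves the increments of $\bW$ after time $r$ unchanged, so it fixes $z$ and commutes with $E_r$. Thus
\[
\frac{Z^{[\lambda]}-Z}\lambda=\frac{\zeta^{[\lambda]}-\zeta}\lambda\,F_t^{[\lambda]}z^{(k)}+\zeta z^{(k)}\,\frac{F^{[\lambda]}_t-F_t}\lambda .
\]
By Lemma \ref{lem:shift}, the two quotients on the right converge weakly in $L^2$ to $\bar D_k\zeta$ and $\bar D_kF_t$. The variables $F^{[\lambda]}_t$ are bounded in $L^3$ and converge in $L^2$, so $F_t^{[\lambda]}z^{(k)}\to F_tz^{(k)}$ in $L^2$. Also $\zeta z^{(k)}\in L^2$. We may therefore pass to the limit. Summing over $k$ and conditioning on $\cF_r$, we obtain
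\begin{equation}\label{eq:ibp}
E[\zeta\,\bar DF_t\cdot z]=E[\zeta\,\Xi_t\cdot\bar z]-E[\bar D\zeta\cdot\Xi_t].
\end{equation}

\emph{Step 4: conclusion.} By Lemma \ref{lem:time}, $g(t)=E[\zeta F_t]$ is Lipschitz on $[s,s+2\eta]$, with right derivative $g'(t)=E[\zeta(\partial_tf_t(\bX_t)+\nabla f_t(\bX_t)U_t)]$. Combining \eqref{eq:E5}, \eqref{eq:compare}, \eqref{eq:ibp} and the third bound in \eqref{eq:four}, and using $\bar\tau\le\ell$, we get
\[
\big|g'(t)+\tfrac12E[\bar D\zeta\cdot\Xi_t]\big|\le K\Theta\|\zeta\|\big(\bar\tau^{-1/2}+\sqrt{\bar\tau/\tau}\big).
\]
Since $\zeta$ is $\cF_r$-measurable, $\|\zeta\|^2=g(s+2\eta)-2g(s+\eta)+g(s)$. The other three bounds in \eqref{eq:four} now give
\begin{align*}
\|\zeta\|^2=\int_s^{s+\eta}\big(g'(t+\eta)-g'(t)\big)dt
&\le K\eta\|\bar D\zeta\|\frac{\Theta\eta}\tau+K\eta\Theta\|\zeta\|\big(\bar\tau^{-1/2}+\sqrt{\bar\tau/\tau}\big)\\
&\le K\Theta^2\frac{\eta^2}\tau\Big(\frac\eta\tau+\sqrt{\bar\tau}+\sqrt{\tau/\bar\tau}\Big).
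\end{align*}
Here $\sqrt{\tau/\bar\tau}=(\delta/\ell)^{1/4}$ and $\sqrt{\bar\tau}\le\sqrt T(\delta/\ell)^{1/4}$.
\end{proof}

To add up these estimates we telescope conditional expectations, as in the theory of mixingales \cite{McLeish} and in stochastic sewing \cite{Le}.

\begin{lem}\label{lem:window}
For every $\psi:\R\to\R$ of bounded variation, $\|\int F_t\,d\psi(t)\|\le K\Theta\ell^{1/2}\sup|\psi|$.
\end{lem}
\begin{proof}
We may replace $\psi$ by $\psi1_{[\ell/2,5\ell)}$. It then suffices to verify the hypotheses of Lemma \ref{lem:spectral} with $H=L^2(\Omega;\mathbb C)$ and $A=K\Theta$.

For (b), use Lemma \ref{lem:time} with $r=0$, $\tau=\ell/2$ and $\lambda\le\ell/2$. The integrand in (b) vanishes unless $t\in[\ell/2,4\ell]$, and there it is at most $K\Theta^2\lambda^2/\ell$.

If $\eta>\ell/4$, then (a) follows from $\int\|F_t\|^2dt\le K\Theta^2\ell^2$. Let $\eta\le\ell/4$. Then $\xi_t=F_{t+2\eta}-2F_{t+\eta}+F_t$ vanishes unless $t\in[\ell/2,4\ell]$, and we integrate over this interval only. Put $\delta_k=2^k\eta$, and let $n$ be the largest integer with $\delta_n\le\ell/4$. Decompose
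\[
\xi_t=\sum_{k=0}^n\xi^k_t+E_{t-\delta_n}\xi_t,\qquad\xi^0_t=\xi_t-E_{t-\eta}\xi_t,\qquad\xi^k_t=E_{t-\delta_{k-1}}\xi_t-E_{t-\delta_k}\xi_t\quad(k\ge1).
\]
The variables $\xi^k_t$ and $\xi^k_{t'}$ are orthogonal if $|t-t'|\ge3\delta_k$. By \eqref{eq:E5} for $k=0$ and Lemma \ref{lem:second} for $k\ge1$,
\[
\Big\|\int c(t)\xi^k_tdt\Big\|^2\le6\delta_k\|c\|_{L^2}^2\sup_t\|\xi^k_t\|^2\le K\Theta^2\eta^2\|c\|^2_{L^2}\big\{2^{-k}+2^{-(n-k)/4}\big\}.
\]
The square roots of these bounds add up to at most $K\Theta\eta\|c\|_{L^2}$. Since $\delta_n>\ell/8$, we have $\|E_{t-\delta_n}\xi_t\|\le K\Theta\eta\ell^{-1/2}$. By the Cauchy--Schwarz inequality, this last term also contributes at most $K\Theta\eta\|c\|_{L^2}$.
\end{proof}

We now leave the reduced setting and return to the particle system \eqref{eq:IPS}.

\begin{thm}[\textbf{Integration against Lipschitz Functionals}]\label{thm:int}
Suppose that Assumptions \ref{as:x0}--\ref{as:time} hold. Let $i\in\{1,\ldots,N\}$, let $f\in\cC_i(\rho/2)$ be real-valued and let $1<p<p_0/(5\rho/4+1)$. For every deterministic $\psi:[0,T]\to\R$ of bounded variation,
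\[
\Big\|\sup_{t\in[0,T]}\Big|\int_0^t\psi(s)\,df_s(\bX_s)\Big|\Big\|_p\le K\sup_{s\in[0,T]}|\psi(s)|,
\]
where $K$ does not depend on $N$, $i$ or $\psi$.
\end{thm}
\begin{proof}
Assume that $\sup|\psi|\le1$ and write $I(f)=\int_0^T\psi(s)\,df_s(\bX_s)$. In the first two steps the initial value $\bX_0=\bx$ is deterministic, and $w_i=\wt\bx_{i,8\gamma+4}$ as before.

\emph{Step 1: if $f\in\cC_i(0)$, then $\|I(f)\|_2\le Kw_i^{3\gamma+1}$.} Suppose first that $f,B,\Sigma$ are smooth and that (P1)--(P4) hold. Choose a smooth $\varphi$ supported in $[1,4]$ with $\sum_{k\in\mathbb Z}\varphi(2^kt)=1$ for $t>0$. For $k\ge1$ let
\[
\ell_k=2^{-k}T,\qquad f^k_t(\by)=\varphi(t/\ell_k)\big(f_t(\by)-f_0(\bx)\big).
\]
Then $f^k$ satisfies \eqref{eq:f} with $\ell=\ell_k$. The series $\sum_{k\ge1}f^k_t(\bX_t)$ converges to $f_t(\bX_t)-f_0(\bx)$ uniformly on $[0,T]$, almost surely. Integration by parts gives
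\[
I(f)=-\sum_{k\ge1}\int f^k_t(\bX_t)\,d(\psi1_{[0,T)})(t).
\]
The claim follows from Lemma \ref{lem:window}, because $\sum_k\ell_k^{1/2}\le K$.

In general, let $\varrho_\varepsilon$ be a smooth probability density on $\R\times(\R^d)^N$ supported in the Euclidean ball of radius $\varepsilon\le1$. Define
\[
f^\varepsilon=f*\varrho_\varepsilon,\qquad\Sigma^\varepsilon=\Sigma*\varrho_\varepsilon,\qquad B^{\varepsilon,j}_t(\by)=(B^j*\varrho_\varepsilon)_t(\by)-\varepsilon(1+|y^j|^2)^\gamma y^j .
\]
Uniformly in $\varepsilon$, we have $f^\varepsilon\in\cC_i(0)$, and (P3) and (P4) hold. Property (P2) follows from Jensen's inequality, since $(1+|y|^2)^\gamma y$ is the gradient of a convex function. By Jensen's inequality and \eqref{eq:sharp}, the left side of (P1) is at most
\[
K\wt\by_j^2+\varepsilon\big\{K(1+|y^j|)^{2\gamma+1}-2(1+|y^j|^2)^\gamma|y^j|^2\big\}\le K\wt\by_j^2 .
\]
So the smooth case applies with a constant independent of $\varepsilon$. As $\varepsilon\to0$ with $N$ fixed, the coefficients converge locally uniformly to locally Lipschitz limits. Hence the solutions converge uniformly on $[0,T]$ in probability, the integrals converge in probability, and Fatou's lemma finishes this step.

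\emph{Step 2: if $f\in\cC_i(2\gamma)$, then $E|I(f)|\le Kw_i^{5\gamma+1}$.} For $k\ge0$, put $R_k=2^kw_i$ and
\[
\varphi_k(\by)=\min\{1,(2-\wt\by_i/R_k)^+\},\qquad g^k=(\varphi_k-\varphi_{k-1})f,\qquad\varphi_{-1}=0 .
\]
The function $\wt\cdot_i$ is $1$-Lipschitz for $|\cdot|_i$, so $R_k^{-2\gamma}g^k\in\cC_i(0)$ uniformly in $k$ and $\bx$. For $k\ge1$, the integral $I(g^k)$ vanishes outside the event $\{\sup_{t\le T}\wt{\bX_t}_i\ge R_{k-1}\}$. By Lemma \ref{lem:mom}, this event has probability at most $K2^{-k(8\gamma+4)}$. Step 1 and the Cauchy--Schwarz inequality give
\[
E|I(f)|\le\sum_{k\ge0}E|I(g^k)|\le K\sum_{k\ge0}R_k^{2\gamma}w_i^{3\gamma+1}2^{-k(4\gamma+2)}\le Kw_i^{5\gamma+1}.
\]

\emph{Step 3.} Let $Z_t=\int_0^t\psi(s)\,df_s(\bX_s)$, now with the original initial value. Our hypotheses are invariant under time shifts. The Markov property and Step 2, applied to $\psi(t+\cdot)1_{[0,T-t)}$, thus give
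\[
E_t|Z_T-Z_t|\le K\wt{\bX_t}_{i,8\gamma+4}^{5\gamma+1}\le E_t\Gamma,\qquad\Gamma=K\sup_{s\le T}\wt{\bX_s}_{i,p_0}^{5\gamma+1}.
\]
Since $p(5\gamma+1)<p_0$, Lemma \ref{lem:mom} shows that $\|\Gamma\|_p\le K$. Lemma \ref{lem:garsia} concludes the proof.
\end{proof}

From here on, $0=t_0<t_1<\cdots<t_n=T$ is an arbitrary deterministic grid with mesh $h=\max_k(t_{k+1}-t_k)$. We put $\kappa=\kappa(s)=t_k$ for $s\in[t_k,t_{k+1})$.

\begin{cor}[\textbf{Quadrature Estimate}]\label{cor:quad}
Under Assumptions \ref{as:x0}--\ref{as:time}, the processes
\[
Q^j_t=\int_0^t\big\{B^j_s(\bX_s)-B^j_{\kappa(s)}(\bX_{\kappa(s)})\big\}ds
\]
satisfy $\|\sup_{t\le T}|Q^j_t|\|_p\le Kh$ for all $j$ and $1<p<p_0/(5\rho/4+1)$.
\end{cor}
\begin{proof}
Let $\psi(s)=t_{k+1}-s$ on $[t_k,t_{k+1})$ and $\psi(T)=0$. For $t\in[t_k,t_{k+1}]$, integration by parts gives
\[
Q^j_t=\int_0^t\psi(s)\,dB^j_s(\bX_s)-(t_{k+1}-t)\big\{B^j_t(\bX_t)-B^j_{t_k}(\bX_{t_k})\big\}.
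\]
Apply Theorem \ref{thm:int} to the components of the first term, and (P3) and Lemma \ref{lem:mom} to the second.
\end{proof}

\section{Tamed Milstein Scheme}
To define the scheme we need derivatives of the diffusion coefficients. We write $\partial_\mu$ for the Lions derivative, see \cite[Volume I, Chapter 5]{CD}.

\begin{assumption}\label{as:der}
For each $t\in[0,T]$, every entry $g$ of $\sigma_t$ or $\sigma^0_t$ is differentiable in $x$ and in $\mu$, and
\begin{align*}
|\partial_xg(x,\mu)-\partial_xg(\bar x,\bar\mu)|&+|\partial_\mu g(x,\mu,y)-\partial_\mu g(\bar x,\bar\mu,\bar y)|\\
&\le L(1+|x|+|\bar x|)^{\rho/4}\big\{|x-\bar x|+\cW(\mu,\bar\mu)+|y-\bar y|\big\}
\end{align*}
for all $x,\bar x,y,\bar y\in\R^d$ and $\mu,\bar\mu\in\mathcal P_2(\R^d)$.
\end{assumption}
This is implied by the conditions on $\sigma$ and $\sigma^0$ in Assumptions 4.2 and 4.3 of \cite{KNRS}. The conditions on $b$ in those two assumptions are dropped. By \cite[Volume I, Proposition 5.35]{CD}, the derivative of $\bx\mapsto g(x^j,\mu^\bx)$ in the direction $\bv$ is
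\[
\partial_xg(x^j,\mu^\bx)\cdot v^j+\frac1N\sum_{l=1}^N\partial_\mu g(x^j,\mu^\bx,x^l)\cdot v^l .
\]
Hence $\Sigma^j_t$ is continuously differentiable, and \eqref{eq:sharp} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:der}
\begin{aligned}
|\nabla\Sigma^j_t(\bx)\bv|&\le K\big\{(1+|x^j|)^\gamma|v^j|+|\bv|_\av\big\},\\
|(\nabla\Sigma^j_t(\bx)-\nabla\Sigma^j_t(\by))\bv|&\le K(\wt\bx_j+\wt\by_j)^\gamma|\bx-\by|_j|\bv|_j .
\end{aligned}
\end{equation}

Let $\theta:\R^d\to[0,1]$ be a measurable taming factor with
\begin{equation}\label{eq:theta}
\theta(x)(1+|x|)^{\rho/2}\le Kh^{-1/2},\qquad1-\theta(x)\le Kh(1+|x|)^\rho ,
\end{equation}
for instance $\theta(x)=(1+h|x|^\rho/T)^{-1}$. The tamed Milstein scheme $\bY=(Y^1,\ldots,Y^N)$ is
\begin{equation}\label{eq:scheme}
\begin{aligned}
Y^j_t&=X^j_0+\int_0^t\theta(Y^j_\kappa)B^j_\kappa(\bY_\kappa)ds+\int_0^t\big\{\theta(Y^j_\kappa)\Sigma^j_\kappa(\bY_\kappa)+\nabla\Sigma^j_\kappa(\bY_\kappa)\bG_s\big\}d\bW_s,\\
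G^l_s&=\theta(Y^l_\kappa)\Sigma^l_\kappa(\bY_\kappa)\Delta\bW_s,\qquad\Delta\bW_s=\bW_s-\bW_\kappa .
\end{aligned}
\end{equation}
On a uniform grid and with the above choice of $\theta$, this is the scheme of \cite[Section 4]{KNRS}. Its moment bound, \cite[Lemma 4.3]{KNRS}, is stated there for uniform grids and a differentiable drift, so we give a proof.

\begin{lem}[\textbf{Moment Bound}]\label{lem:momY}
Under Assumptions \ref{as:x0}--\ref{as:time} and \ref{as:der}, $E|Y^j_t|^{p_0}\le K$ for all $j$ and $t\in[0,T]$.
\end{lem}
\begin{proof}
Fix $t\in(t_k,t_{k+1}]$, put $\delta=t-t_k$ and $\by=\bY_{t_k}$, and condition on $\cF_{t_k}$. Write $Y^j_t=y^j+G+A$, where $G=G^j_t$ and
\[
A=\delta\theta(y^j)B^j_{t_k}(\by)+\int_{t_k}^t\nabla\Sigma^j_{t_k}(\by)\bG_s\,d\bW_s .
\]
As $\delta\le h$ and $\theta\le\theta^{1/2}$, \eqref{eq:theta} gives $\theta(x)(1+|x|)^{2\gamma}\le K\delta^{-1/2}$ and $\theta(x)(1+|x|)^\gamma\le K\delta^{-1/4}$. By \eqref{eq:sharp}, the conditional norms therefore satisfy
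\[
\|G^l_s\|_{p_0}\le K\delta^{1/4}\wt\by_l,\qquad(1+|y^l|)^\gamma\|G^l_s\|_{p_0}\le K\wt\by_l,\qquad s\in[t_k,t].
\]
(At $s=t_{k+1}$ we mean the left limit of $\bG$.) With \eqref{eq:der} this yields $\|A\|_{p_0}\le K\delta^{1/2}\wt\by_j$.

Expand $V(y)=(1+|y|^2)^{p_0/2}$ at $y^j$ to third order, with a fourth-order remainder; recall that $p_0>4$. Under $\Delta\bW\mapsto-\Delta\bW$, the variable $G$ is odd and $A$ is even. So the terms of odd degree in $G$ have mean zero. The terms of the types $A^2$, $G^2A$ and $A^3$, and the remainder, have means at most $K\delta\wt\by_j^{p_0}$. The means of the two other terms, of the types $A$ and $G^2$, add up to at most
\[
\frac{p_0}2\,\delta\,\theta(y^j)(1+|y^j|^2)^{p_0/2-1}\big\{2y^j\cdot B^j_{t_k}(\by)+(p_0-1)|\Sigma^j_{t_k}(\by)|^2\big\}\le K\delta\wt\by_j^{p_0},
\]
by $\theta^2\le\theta$ and (P1). Taking expectations, we get $\max_jEV(Y^j_t)\le(1+K\delta)\max_jEV(Y^j_{t_k})$, and the lemma follows by iteration.
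\end{proof}

For the rest of the section let $p_0>4\rho+8$. We subtract the quadrature error and study $\be=\bX-\bY-\bQ$. It satisfies $\be_0=0$ and $de^j_s=(\alpha^j_s+\hat\alpha^j_s)ds+(\beta^j_s+\hat\beta^j_s)d\bW_s$, where
\begin{gather*}
\alpha^j_s=B^j_\kappa(\bX_\kappa)-B^j_\kappa(\bY_\kappa),\qquad\beta^j_s=\Sigma^j_\kappa(\bX_\kappa)-\Sigma^j_\kappa(\bY_\kappa),\qquad\hat\alpha^j_s=(1-\theta(Y^j_\kappa))B^j_\kappa(\bY_\kappa),\\
\hat\beta^j_s=\Sigma^j_s(\bX_s)-\Sigma^j_\kappa(\bX_\kappa)+(1-\theta(Y^j_\kappa))\Sigma^j_\kappa(\bY_\kappa)-\nabla\Sigma^j_\kappa(\bY_\kappa)\bG_s .
\end{gather*}
To keep track of moments, we write $Z^j_s=O_q(\varepsilon)$ if $\sup_{j,s}\|Z^j_s\|_p\le K\varepsilon$ for every $p<p_0/q$, with $p_0/0=\infty$. Only $q\le8\gamma+4$ will occur, so that $p_0/q>2$. H\"older's inequality gives $O_q(\varepsilon)O_{q'}(\varepsilon')=O_{q+q'}(\varepsilon\varepsilon')$. If $Z^j_s=O_q(\varepsilon)$, then Minkowski's inequality gives $|\mathbf Z_s|_j=O_q(\varepsilon)$.

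\begin{lem}\label{lem:local}
Under Assumptions \ref{as:x0}--\ref{as:time} and \ref{as:der}, for $2\le\bar p<p_1$,
\[
2e^j_s\cdot(\alpha^j_s+\hat\alpha^j_s)+(\bar p-1)|\beta^j_s+\hat\beta^j_s|^2\le K\big\{|e^j_s|^2+|\be_\kappa|_j^2\big\}+O_{8\gamma+4}(h)^2 .
\]
\end{lem}
\begin{proof}
Put $\bu=\bX_\kappa-\bY_\kappa=\be_\kappa+\bQ_\kappa$. By Lemmas \ref{lem:mom} and \ref{lem:momY}, the variables $\wt{\bX_s}_j$, $\wt{\bY_\kappa}_j$ and $|\bu|_j$ are $O_1(1)$. From (P3) and (P4),
\begin{equation}\label{eq:ab}
|\alpha^j_s|\le O_{2\gamma}(1)|\bu|_j,\qquad|\beta^j_s\Delta\bW_s|\le O_\gamma(\sqrt h)|\bu|_j,\qquad G^j_s=O_{\gamma+1}(\sqrt h).
\end{equation}
By \eqref{eq:theta}, $1-\theta(Y^j_\kappa)$ is $O_{4\gamma}(h)$. Being at most $1$, it is also $O_{2\gamma}(\sqrt h)$. The Burkholder--Davis--Gundy inequality gives $X^j_s-X^j_\kappa=O_{2\gamma+1}(\sqrt h)$, and hence $\Sigma^j_s(\bX_s)-\Sigma^j_\kappa(\bX_\kappa)=O_{3\gamma+1}(\sqrt h)$. It follows that
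\begin{equation}\label{eq:crude}
\hat\alpha^j_s=O_{6\gamma+1}(h),\qquad\hat\beta^j_s=O_{3\gamma+1}(\sqrt h),\qquad X^j_s-X^j_\kappa=G^j_s+\beta^j_s\Delta\bW_s+O_{3\gamma+1}(h).
\end{equation}

We first improve the bound on $\hat\beta$. By Taylor's formula, (P3) and \eqref{eq:der},
\[
\Sigma^j_s(\bX_s)-\Sigma^j_\kappa(\bX_\kappa)=\nabla\Sigma^j_\kappa(\bX_\kappa)(\bX_s-\bX_\kappa)+O_{5\gamma+2}(h).
\]
Inserting the last relation of \eqref{eq:crude}, we obtain
\[
\hat\beta^j_s=\big(\nabla\Sigma^j_\kappa(\bX_\kappa)-\nabla\Sigma^j_\kappa(\bY_\kappa)\big)\bG_s+\nabla\Sigma^j_\kappa(\bX_\kappa)(\beta_s\Delta\bW_s)+O_{5\gamma+2}(h).
\]
By \eqref{eq:der}, the square of the first term is at most $O_{4\gamma+2}(h)|\bu|_j^2=O_{4\gamma+3}(h)|\bu|_j$. Likewise $|\beta^l_s\Delta\bW_s|^2\le O_{2\gamma+1}(h)|\bu|_l$ for every $l$. Summing with the weights $\pi^j_l$, and using the Cauchy--Schwarz inequality and \eqref{eq:weights}, we get $|\beta_s\Delta\bW_s|_j^2\le O_{2\gamma+1}(h)|\bu|_j$. So the square of the second term is at most $O_{4\gamma+1}(h)|\bu|_j$. Young's inequality gives
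\begin{equation}\label{eq:beta}
|\hat\beta^j_s|\le|\bu|_j+O_{5\gamma+3}(h).
\end{equation}

Next, $\alpha^j+\hat\alpha^j=O_{2\gamma+1}(1)$. Together with \eqref{eq:crude} and Corollary \ref{cor:quad}, this shows that
\[
e^j_s-u^j=e^j_s-e^j_\kappa-Q^j_\kappa=\beta^j_s\Delta\bW_s+O_{5\gamma+1}(h).
\]
By \eqref{eq:ab} and $O_{3\gamma}(\sqrt h)\le1+O_{6\gamma}(h)$, we deduce that
\[
|(e^j_s-u^j)\cdot\alpha^j_s|\le O_{3\gamma}(\sqrt h)|\bu|_j^2+O_{7\gamma+1}(h)|\bu|_j\le|\bu|_j^2+O_{7\gamma+1}(h)|\bu|_j .
\]
Property (P2) at the points $\bX_\kappa$ and $\bY_\kappa$ now yields
\[
2e^j_s\cdot\alpha^j_s+(p_1-1)|\beta^j_s|^2\le K|\bu|_j^2+O_{7\gamma+1}(h)^2 .
\]
Since $\bar p<p_1$, we have $(\bar p-1)|\beta^j_s+\hat\beta^j_s|^2\le(p_1-1)|\beta^j_s|^2+K|\hat\beta^j_s|^2$. The lemma follows from \eqref{eq:crude}, \eqref{eq:beta} and $|\bu|_j\le|\be_\kappa|_j+O_{5\gamma+1}(h)$.
\end{proof}

We can now prove our main theorem.

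\begin{thm}[\textbf{Rate of Convergence}]\label{thm:main}
Suppose that Assumptions \ref{as:x0}--\ref{as:time} and \ref{as:der} hold, and let $2\le p<\min\{p_1,p_0/(2\rho+4)\}$. On every deterministic grid of mesh $h$, the tamed Milstein scheme \eqref{eq:scheme} and the particle system \eqref{eq:IPS} satisfy
\[
\max_{j\in\{1,\ldots,N\}}E\sup_{t\in[0,T]}|X^j_t-Y^j_t|^p\le Kh^p,
\]
where $K$ depends neither on $N$ nor on the grid.
\end{thm}
\begin{proof}
Choose $\bar p$ with $p<\bar p<\min\{p_1,p_0/(8\gamma+4)\}$ and put $\Phi(t)=\max_j\sup_{s\le t}E|e^j_s|^{\bar p}$. This is finite by Lemmas \ref{lem:mom} and \ref{lem:momY} and Corollary \ref{cor:quad}. By It\^o's formula, the drift of $|e^j|^{\bar p}$ is at most $\frac{\bar p}2|e^j_s|^{\bar p-2}$ times the left side in Lemma \ref{lem:local}. Young's inequality, localisation and Fatou's lemma therefore give
\[
E|e^j_S|^{\bar p}\le K\int_0^t\Phi(s)ds+Kh^{\bar p}
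\]
for every $t\le T$ and every stopping time $S\le t$. Gronwall's lemma yields $\Phi(T)\le Kh^{\bar p}$, and then $E|e^j_S|^{\bar p}\le Kh^{\bar p}$ for all stopping times $S\le T$. Stopping when $|e^j|$ reaches $R$, we obtain $P(\sup_{t\le T}|e^j_t|\ge R)\le K(h/R)^{\bar p}$. As $p<\bar p$, integration in $R$ gives $E\sup_{t\le T}|e^j_t|^p\le Kh^p$. Since $X^j-Y^j=e^j+Q^j$, Corollary \ref{cor:quad} finishes the proof.
\end{proof}

\begin{rem}
Let $\bar X^j$ solve \eqref{eq:MV} with $(X^j_0,W^j)$ in place of $(X_0,W)$. By Theorem 2.1 and Proposition 2.1 of \cite{KNRS}, under our assumptions this solution exists, is unique, and satisfies $\sup_{t\le T}E|\bar X^j_t-X^j_t|^2\le K\varepsilon_N$. Here $\varepsilon_N$ is $N^{-1/2}$ for $d<4$, $N^{-1/2}\ln(1+N)$ for $d=4$ and $N^{-2/d}$ for $d>4$. Under the hypotheses of Theorem \ref{thm:main}, the total error is therefore $\sup_{t\le T}E|\bar X^j_t-Y^j_t|^2\le K(h^2+\varepsilon_N)$.
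\end{rem}

\begin{rem}\label{rem:classical}
Take $N=1$, $\sigma^0=0$ and a deterministic initial value. Let $b_t(x)$ and $\sigma_t(x)$ be Lipschitz in $(t,x)$, and let $\partial_x\sigma_t$ be Lipschitz in $x$ uniformly in $t$. Then all assumptions hold with $\rho=0$ and arbitrarily large $p_0,p_1$, and \eqref{eq:theta} allows $\theta\equiv1$. Thus the classical Milstein scheme has order $1$ in every $L^p$. If $\sigma$ does not depend on $x$, this is the Euler scheme.
\end{rem}

\section{Examples}
The first two examples lie outside the scope of \cite[Theorem 4.1]{KNRS}. The third marks the limits of Theorem \ref{thm:main}.

\medskip\noindent
\textbf{Example 1. (Double Well Dynamics with Non-smooth Interaction).} Let $d=1$, $X_0=1$ and
\[
b(x,\mu)=x(1-x^2)+\int_\R|x-y|\,\mu(dy),\qquad\sigma(x)=\sigma^0(x)=c(1-x^2).
\]
This is Example 3 of \cite{KNRS} with a non-differentiable interaction. The diffusion coefficients are degenerate and super-linear, so \cite{BKNRR,GLL,Wang} do not apply either. Here $\rho=4$. Assumption \ref{as:coer} holds if $(p_0-1)c^2\le1$. Since $x^2+x\bar x+\bar x^2\ge\frac34(x+\bar x)^2$, Assumption \ref{as:mono} holds if $(p_1-1)c^2\le3/4$. For the value $c=0.1$ used in \cite{KNRS}, we may take $p_0=101$ and $p_1=76$, and the scheme has order $1$ in $L^p$ for $2\le p<101/12$.

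\medskip\noindent
\textbf{Example 2. (Kinetic Dynamics).} Let $X=(P,V)$ have a deterministic initial value and solve
\[
dP_t=V_tdt,\qquad dV_t=g\big(P_t,V_t,\mathcal L^1(X_t)\big)dt+dW_t+dW^0_t,
\]
where $g$ is Lipschitz in all variables. The noise is additive and degenerate, and \eqref{eq:scheme} with $\theta\equiv1$ is the Euler scheme. It has order $1$ in every $L^p$, uniformly in $N$.

\medskip\noindent
\textbf{Example 3. (Sharpness).} Let $T=1$, $\sigma=\sigma^0=0$ and $\theta\equiv1$, and use uniform grids. For $b(x)=x$ and $X_0=1$, the error at time $1$ is $e-(1+h)^{1/h}\sim eh/2$, so the order $1$ cannot be improved. Next, for $\alpha\in(0,1)$, consider the $\alpha$-H\"older drift
\[
b_t=\sum_{k\ge0}2^{-\alpha k}\cos(2\pi2^kt).
\]
Its integral over $[0,1]$ is zero, whereas its Riemann sum with $h=2^{-n}$ equals $\sum_{k\ge n}2^{-\alpha k}\ge h^\alpha$. Hence the Lipschitz continuity of the drift in time cannot be replaced by H\"older continuity of any lower order.

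\end{document}
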